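\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Power-Law Hopping and the Density of States]
{Power-Law Hopping and Continuity of the Integrated Density of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a discrete set $X\subseteq\R^d$ and $\alpha>d$, let $J$ be the
kernel on $X$ with off-diagonal entries $|x-y|^{-\alpha}$, and let $W$
be a Hermitian kernel of finite range. We show that if $(X,W)$ is
stationary and ergodic, and $X$ has finite intensity, then the
integrated density of states of $J+W$ is continuous. This extends the
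theorem of Craig--Simon and Delyon--Souillard to power-law hopping, in
every dimension and for every ergodic potential. It also covers
percolation sets, quasicrystals and Poisson processes, where the
corresponding statement for finite range hopping is false. For
separated $X$ and bounded $W$ we obtain a modulus of continuity without
any ergodicity assumption. We prove similar results for the fractional
Laplacian on $\Z^d$, and we show that continuity can fail for a kernel
which is merely comparable to $|x-y|^{-\alpha}$.
\end{abstract}

\keywords{integrated density of states, long range hopping, Euclidean
random matrix, flat band, fractional Laplacian}

\subjclass[2020]{Primary: 47B80; Secondary: 60B20, 82B44}

\maketitle

\section{Introduction}

Let $d$ be a positive integer, let $\alpha>d$, and let $X$ be a locally
finite subset of $\R^d$. We call $X$ \emph{$\sigma$-separated} if
distinct points of $X$ are at least $\sigma>0$ apart. A kernel
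$W\colon X\times X\to\C$ has \emph{range $R$} if $W(x,y)=0$ for
$|x-y|>R$. It is \emph{$K$-local} if it is Hermitian and
\[
|W(x,y)|\le Ke^{-|x-y|^2}\qquad(x,y\in X).
\]
Thus every bounded Hermitian kernel of finite range is $K$-local for
some $K$. A \emph{potential} is a real diagonal kernel. Put
\[
J(x,y)=|x-y|^{-\alpha}\quad(x\ne y),\qquad J(x,x)=0.
\]
Given a Hermitian kernel $H$ on $X$ and a cube $\Lambda$ of volume
$|\Lambda|$, let $H_\Lambda$ be the matrix obtained by restricting $H$
to $X\cap\Lambda$. For $I\subseteq\R$ set
\[
N_\Lambda(I)=|\Lambda|^{-1}\,
\#\{\text{eigenvalues of $H_\Lambda$ in $I$, with multiplicity}\}.
\]
The limit of $N_\Lambda((-\infty,E])$ along the cubes
$\Lambda_L=[-L,L)^d$, $L\in\mathbb N$, regarded as a function of $E$,
is the \emph{integrated density of states} of $H$. This paper is
concerned with the following problem.

\begin{Prob}\label{Prob}
Let $X=\Z^d$ and let $V$ be an ergodic potential. Must the integrated
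density of states of $J+V$ be continuous?
\end{Prob}

With the nearest neighbour Laplacian in place of $J$ the answer is yes.
Craig and Simon \cite{CS} proved log-H\"older continuity, Delyon and
Souillard \cite{DS} gave a short proof of continuity, and Bourgain and
Klein \cite{BK} obtained bounds which need no ergodicity. These proofs
rely on the finite range of the hopping. For infinite range, continuity
follows from Wegner's estimate \cite{Wegner} when the values of $V$ are
independent and have a bounded density; see \cite{FH} for recent work
of this kind. That argument does not apply to Bernoulli or
quasi-periodic potentials. Liu, Shi and Zhang \cite{LSZ} recently
proved a quantitative unique continuation principle for hopping on $\Z$
with a rational symbol. They showed that this principle fails for some
exponentially decaying hopping, and their results do not cover power
laws. We have found no answer to Problem~\ref{Prob} in the literature,
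even for $d=1$ and a Bernoulli potential.

For $0<\varepsilon<1/100$ let
\[
h(\varepsilon)=
\begin{cases}
\bigl(\log(1/\varepsilon)\bigr)^{-1/2}&\text{if }d=1,\\
\bigl(\log\log(1/\varepsilon)\bigr)^{-1}&\text{if }d\ge2.
\end{cases}
\]
Our main estimate is deterministic.

\begin{Thm}\label{Tdet}
There is a constant $C=C(d,\alpha,\sigma,K)$ with the following
property. Let $X$ be $\sigma$-separated, let $W$ be $K$-local, and let
$H=J+W$. If $E\in\R$ and $0<\varepsilon<1/100$, then
\[
N_\Lambda([E-\varepsilon,E+\varepsilon])\le Ch(\varepsilon)
\]
for every cube $\Lambda$ of side at least
$L_0(d,\alpha,\sigma,K,\varepsilon)$.
\end{Thm}

To state the consequence for random operators, let $G$ be $\Z^d$ or
$\R^d$, acting ergodically on a probability space by measure preserving
transformations $\theta_g$. An \emph{ergodic pair} is a measurable
family of locally finite sets $X_\omega$ and Hermitian kernels
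$W_\omega$ on $X_\omega$ such that
\[
X_{\theta_g\omega}=X_\omega-g,\qquad
W_{\theta_g\omega}(x-g,y-g)=W_\omega(x,y)\qquad(g\in G),
\]
the expected number of points of $X_\omega$ in $[0,1)^d$ is finite, and
all the $W_\omega$ have range $R$ for some fixed $R$. Neither
separation of $X_\omega$ nor any bound on $W_\omega$ is required.

\begin{Thm}\label{Terg}
Let $(X_\omega,W_\omega)$ be an ergodic pair and let
$H_\omega=J+W_\omega$.
\begin{enumerate}[\normalfont (i)]
\item There is a nonrandom continuous function $N$ such that, almost
surely, $N_{\Lambda_L}((-\infty,E])\to N(E)$ uniformly in $E$.
\item Suppose all the $X_\omega$ are $\sigma$-separated and all the
$W_\omega$ are $K$-local. Then
$N(E+\varepsilon)-N(E-\varepsilon)\le Ch(\varepsilon)$, and each fixed
$E$ is almost surely not an eigenvalue of $H_\omega$ on
$\ell^2(X_\omega)$.
\end{enumerate}
\end{Thm}

In particular Problem~\ref{Prob} has a positive answer.
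Theorem~\ref{Terg} also applies where continuity fails for finite range
operators. The integrated density of states of site percolation has a
dense set of jumps \cite{Chayes}, and jumps occur for operators on
quasicrystals \cite{KLS}. They come from finitely supported
eigenfunctions \cite{LV}. By rescaling $W$, we see that adding $cJ$
removes every jump, for each real $c\ne0$, and that no finite range
correction can restore one. Likewise $J+W$ has no flat band if $X$ and
$W$ are periodic. When $X$ is a Poisson process, the matrices
$H_\Lambda$ are Euclidean random matrices in the sense of \cite{MPZ},
and their limiting spectral measure has no atoms.

The method also handles the fractional Anderson model of \cite{GR},
with an arbitrary potential. Let $\Delta$ be the nearest neighbour
Laplacian on $\Z^d$.

\begin{Thm}\label{Tfrac}
Let $s>0$, let $V$ be a potential on $\Z^d$, and let
$H=(-\Delta)^s+V$. If $|V|\le K$, $E\in\R$ and $0<\varepsilon<1/100$,
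then
\[
N_\Lambda([E-\varepsilon,E+\varepsilon])\le
\frac{C(d,s,K)}{\log\log(1/\varepsilon)}
\]
for every cube of side at least $L_0(d,s,K,\varepsilon)$. For every
ergodic potential, bounded or not, the integrated density of states of
$H$ exists and is continuous.
\end{Thm}

These theorems cannot be proved from the size of the hopping alone.

\begin{Prop}\label{Pex}
For every $d$ and $\alpha>d$ there are an even function $j$ on $\Z^d$
and constants $c,C>0$ with
$c|x|^{-\alpha}\le j(x)\le C|x|^{-\alpha}$ for $x\ne0$, and a periodic
potential $V$, such that the integrated density of states of the kernel
$j(x-y)+V(x,y)$ has a jump of size $1/2$.
\end{Prop}

What we use instead is the branch point at $k=0$ of the Fourier
transform of $|x|^{-\alpha}$. Conjugating $H_\Lambda$ by the character
$e^{2\pi izx_1}$ translates this Fourier transform and leaves the
eigenvalues unchanged. After discarding a set of frequencies of small
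measure, we continue the conjugated matrices analytically in $z$ along
a path which leaves the real axis and then returns to it. A large set
of frequencies ends up on another sheet, where the symbol is so large
that the matrix is invertible. Subharmonicity of the determinant then
limits the number of eigenvalues of $H_\Lambda$ near $E$. Conjugation
by characters is used to compare dimensions of kernels in
\cite{Linnell}. Complex quasimomenta go back to Thomas \cite{Thomas},
and subharmonicity is the basis of \cite{CS}. We also use Ewald's
splitting of a power law \cite{Ewald} and Landau's dimension count
\cite{Landau}.

We do not know whether the moduli above are optimal. In particular we
do not prove log-H\"older continuity for $d\ge2$. Nor do we treat the
range $\alpha\le d$, where $J$ is unbounded on $\Z^d$, or kernels with
a general dependence on the direction of $x-y$.

\section{Notation, Conventions and Standard Results}

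Cubes have sides parallel to the axes. We write $k=(k_1,k')$ for
$k\in\R^d$, with $k'=0$ if $d=1$, and $e_1=(1,0,\dots,0)$. The
Lebesgue measure of $S$ is $|S|$, its indicator function is $1_S$, and
$\hat\varphi(k)=\int\varphi(x)e^{-2\pi ik\cdot x}\,dx$. For a square
matrix $A$, let $\nu(A,t)$ be the number of singular values of $A$
which are at most $t$. It is the largest dimension of a subspace on
which $\|A\xi\|\le t\|\xi\|$. By the Schur test, $J$ and all $K$-local
kernels on a $\sigma$-separated set have operator norms bounded in
terms of $d,\alpha,\sigma,K$.

Let $Y\subseteq\R^d$ be finite and $\sigma$-separated. For
$\xi\in\C^Y$ and $g\in L^1(\R^d)$, define
\[
\hat\xi(k)=\sum_{y\in Y}\xi_ye^{-2\pi ik\cdot y},\qquad
T(g)(x,y)=\int g(k)e^{2\pi ik\cdot(x-y)}\,dk\quad(x,y\in Y).
\]
Then
\begin{equation}\label{Eform}
\langle T(g)\xi,\xi\rangle=\int g(k)|\hat\xi(k)|^2\,dk.
\end{equation}
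If $A$ is a matrix indexed by $Y$ and $z\in\C$, we put
\[
A^z(x,y)=e^{-2\pi iz(x_1-y_1)}A(x,y).
\]
For real $z$ the matrix $A^z$ is unitarily equivalent to $A$, and
$T(g)^z=T(g(\cdot+ze_1))$.

The first lemma contains the inequalities of Plancherel--P\'olya and
Ingham, and the second is a form of the argument in \cite{Landau}. We
include the proofs because the uniformity of the constants matters.

\begin{Lem}\label{Lingham}
There are $B,b,\ell>0$, depending only on $d$ and $\sigma$, such that
$\int_P|\hat\xi|^2\le B\|\xi\|^2$ for every unit cube $P$, and
$\int_P|\hat\xi|^2\ge b\|\xi\|^2$ for every cube $P$ of side $\ell$. In
particular
\[
\|T(g)\|\le B\sum_{m\in\Z^d}\ \sup_{m+[0,1)^d}|g|.
\]
\end{Lem}
\begin{proof}
Take a smooth $\varphi$ supported in $\{|x|<\sigma/2\}$ with
$|\hat\varphi|\ge1$ on $[0,1]^d$. Its translates by the points of $Y$
have disjoint supports, so
\begin{equation}\label{Eplanch}
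\int|\hat\varphi|^2|\hat\xi|^2=\|\varphi\|_2^2\|\xi\|^2.
\end{equation}
Multiplying $\xi$ by a character translates $\hat\xi$, so the position
of $P$ is immaterial. The upper bound follows with
$B=\|\varphi\|_2^2$. By this bound and the rapid decay of
$\hat\varphi$, there is $\ell$ such that the complement of
$[-\ell/2,\ell/2]^d$ contributes at most half of \eqref{Eplanch}. This
gives the lower bound with
$b=\|\varphi\|_2^2/(2\|\hat\varphi\|_\infty^2)$. The last assertion
follows from the Cauchy--Schwarz inequality on each unit cube.
\end{proof}

\begin{Lem}\label{Llandau}
Let $S\subseteq\R^d$ be bounded and of positive measure, and let
$M,\varepsilon>0$. There is $L_0=L_0(d,\sigma,S,M,\varepsilon)$ such
that if $Y$ lies in a cube $\Lambda$ of side $L\ge L_0$ and
$|g|\le M1_S$, then $\|T(g)\xi\|\le\varepsilon\|\xi\|$ on a subspace of
codimension at most $2|S||\Lambda|$.
\end{Lem}
\begin{proof}
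Take a smooth $\varphi$ supported in $\{|x|<\min(\sigma,1)/2\}$ with
$|\hat\varphi|\ge1$ on $S$. Let $\Lambda'$ be the cube of side $L+1$
concentric with $\Lambda$, and put
$\Phi\xi=\sum_y\xi_y\varphi(\cdot-y)\in L^2(\Lambda')$. Let
$\Gamma\colon L^2(\Lambda')\to L^2(S)$ be the Fourier transform
followed by restriction to $S$, and let $\Theta\xi=\hat\xi|_S$. Then
\[
T(g)=\Theta^*g\Theta,\qquad
\|\Theta\xi\|\le\|\Gamma\Phi\xi\|\le\|\Phi\xi\|=\|\varphi\|_2\|\xi\|.
\]
The eigenvalues $\lambda_j$ of $\Gamma^*\Gamma$ lie in $[0,1]$ and have
sum $|S||\Lambda'|$. By dominated convergence and Plancherel's theorem,
\[
\sum_j\lambda_j^2=\int|\widehat{1_S}(x)|^2\,
|\Lambda'\cap(\Lambda'+x)|\,dx=(|S|-o(1))|\Lambda'|
\]
as $L\to\infty$. Fix $t>0$ with
$M\|\varphi\|_2^2\sqrt t\le\varepsilon$. For large $L$ we have
\[
\#\{j\mid\lambda_j>t\}\le\sum_j\lambda_j+
t^{-1}\sum_j\lambda_j(1-\lambda_j)\le2|S||\Lambda|.
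\]
If $\Phi\xi$ is orthogonal to the corresponding eigenvectors, then
$\|\Theta\xi\|\le\sqrt t\,\|\varphi\|_2\|\xi\|$, and hence
$\|T(g)\xi\|\le\varepsilon\|\xi\|$.
\end{proof}

We assume the following facts about subharmonic functions; see
\cite{Ransford}. The logarithm of the norm of a holomorphic matrix
function is subharmonic. The supremum of a subharmonic function over a
disc of radius $\rho$ with fixed centre is convex in $\log\rho$ (the
three circles theorem). If $u\le0$ is subharmonic on a Jordan domain,
upper semicontinuous on its closure, and at most $-D$ on a boundary
arc, then $u(z)$ is at most $-D$ times the harmonic measure of the arc
at $z$ (the two constants theorem).

\begin{Lem}\label{Lprop}
Let $\gamma$ be a polygonal path of length $l$ from $0$ to $z_0$ in
$\C$, and let $\Omega$ be its open $\eta$-neighbourhood. Let $A$ be a
holomorphic $n\times n$ matrix function on $\Omega$ with
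$\|A(z)\|\le M$, where $M\ge1$, and let $0<t<1$. Suppose that
$\nu(A(z),t)\ge m$ for all real $z\in(-\eta,\eta)$, and that at most
$m_0$ singular values of $A(z_0)$ are less than $1$. Then
\[
(m-m_0)\log(1/t)\le2^{2+4l/\eta}\,n\log M.
\]
\end{Lem}
\begin{proof}
We may suppose that $m$ and $m_0$ are integers and $m>m_0$. Let
$s_1(z)\ge\dots\ge s_n(z)$ be the singular values of $A(z)$ and set
\[
u(z)=\sum_{j=1}^{n-m_0}\log\frac{s_j(z)}M
=\log\Bigl\|\textstyle\bigwedge^{n-m_0}\bigl(A(z)/M\bigr)\Bigr\|.
\]
Then $u$ is subharmonic, $u\le0$, and $u(z_0)\ge-n\log M$. On
$(-\eta,\eta)$ we have $u\le-D$, where $D=(m-m_0)\log(1/t)$.

In the upper half of the unit disc, the harmonic measure of the
diameter at $\zeta$ is $1-(2/\pi)\arg\frac{1+\zeta}{1-\zeta}$, which
exceeds $2/3$ for $|\zeta|\le1/4$. Applying the two constants theorem
in both halves of a disc of radius slightly less than $\eta$, we get
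$u\le-D/2$ for $|z|\le\eta/4$.

Suppose now that $w\in\gamma$ and $u\le-D'$ for $|z-w|\le\eta/4$. By
the three circles theorem, $u\le-D'/2$ for $|z-w|\le\eta/2$. So we can
move the centre a distance $\eta/4$ along $\gamma$ at the cost of a
factor $1/2$. At most $1+4l/\eta$ such steps reach $z_0$, and therefore
$u(z_0)\le-2^{-2-4l/\eta}D$.
\end{proof}

\section{Continuation of the Symbol}

Throughout this section $a=(\alpha-d)/2$, so $a>0$. Constants depend
only on $d,\alpha,\sigma,K$. We begin by splitting $|x|^{-\alpha}$ into
a rapidly decaying part and a part whose Fourier transform can be
continued explicitly.

\begin{Lem}\label{Lewald}
There is a holomorphic function $F$ on the Riemann surface of $\log w$
with the following properties, where $f(k)=F(|k|^2)$ with
$\arg|k|^2=0$.
\begin{enumerate}[\normalfont (i)]
\item $|F(w)|\le Ce^{-\pi\re w}$ for $|\arg w|<\pi/2$, and $f\ge0$.
\item For $|x|\ge\sigma$ we have
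$\bigl||x|^{-\alpha}-\int f(k)e^{2\pi ik\cdot x}\,dk\bigr|
\le Ce^{-|x|^2}$.
\item $F(w)$ has a finite limit as $w\to0$ with $\arg w$ bounded.
\item $F(e^{-2\pi i}w)=F(w)+\lambda w^a$ for a constant
$\lambda\in\C\setminus\{0\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
With $c=\pi^{\alpha/2}/\Gamma(\alpha/2)$ we have
\[
|x|^{-\alpha}=c\int_0^\infty t^{\alpha/2-1}e^{-\pi t|x|^2}\,dt.
\]
If $t\ge1$ and $|x|\ge\sigma$, then
$\pi t|x|^2\ge|x|^2+(\pi-1)t\sigma^2$. Hence the integral over $t\ge1$
is at most $Ce^{-|x|^2}$. The function $e^{-\pi t|x|^2}$ has Fourier
transform $t^{-d/2}e^{-\pi|k|^2/t}$. Substituting $v=1/t$, we see that
the integral over $t\le1$ has Fourier transform $F(|k|^2)$, where
\[
F(w)=c\int_1^\infty v^{-a-1}e^{-\pi vw}\,dv\qquad(\re w>0).
\]
This proves (i) and (ii).

For $w>0$ we have
$F(w)=c(\pi w)^a\int_{\pi w}^\infty v^{-a-1}e^{-v}\,dv$. Split this
integral at $v=1$, and integrate the power series of $e^{-v}$ term by
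term between $\pi w$ and $1$. If $a\notin\Z$, use the identity
\[
\Gamma(-a)=\int_1^\infty v^{-a-1}e^{-v}\,dv
+\sum_{j\ge0}\frac{(-1)^j}{j!\,(j-a)}.
\]
We obtain an entire function $F_0$ such that
\[
F(w)=F_0(w)+
\begin{cases}
c\pi^a\Gamma(-a)\,w^a&\text{if }a\notin\Z,\\[2pt]
-c\,\dfrac{(-\pi)^a}{a!}\,w^a\log w&\text{if }a\in\Z.
\end{cases}
\]
This formula provides the continuation of $F$, and it gives (iii) and
(iv).
\end{proof}

Now let $H=J+W$ be as in Theorem~\ref{Tdet}, let $|E|\le\|H\|+1$, and
let $Y=X\cap\Lambda$. By Lemma~\ref{Lewald} we can write
\begin{equation}\label{Esplit}
H_\Lambda-E=T(f)+U,
\end{equation}
where $U$ is $K'$-local for a constant $K'$. By Lemma~\ref{Lingham} and
the Schur test, there is a constant $K_0$ with
$\|T(f)\|+\|U\|\le K_0$. Fix a constant $r$ such that
\begin{equation}\label{Er}
r\ge\max(8,2\ell\sqrt d\,),\qquad|\lambda|\,b\,(r/4)^{2a}\ge K_0+2.
\end{equation}
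Let $\gamma$ be the polygonal path with successive vertices
$0,\ ir,\ r+ir,\ r$. For $0<\eta\le1$, let $\Omega$ be its open
$\eta$-neighbourhood. This set is simply connected and lies in
$\{|z|<2r\}$. The frequencies to be discarded form the set
\[
S=\bigl\{k\in\R^d\bigm| |k|\le2r\text{ and }
\min\bigl(|k_1|,\ |k_1+r|,\ \bigl||k'|-r\bigr|\bigr)\le\eta\bigr\},
\]
which satisfies $0<|S|\le C\eta$.

\begin{Lem}\label{Lfamily}
There are a constant $M\ge1$, independent of $\eta$, and a holomorphic
matrix function $A$ on $\Omega$ such that
\begin{enumerate}[\normalfont (i)]
\item $\|A(z)\|\le M$ for all $z\in\Omega$.
\item $A(z)=(H_\Lambda-E)^z-T\bigl(1_Sf(\cdot+ze_1)\bigr)$ for real
$z\in(-\eta,\eta)$.
\item $\|A(r)\xi\|\ge2\|\xi\|$ for all $\xi\in\C^Y$.
\end{enumerate}
\end{Lem}
\begin{proof}
The polynomial $Q_k(z)=(k_1+z)^2+|k'|^2$ has the roots
$-k_1\pm i|k'|$, both of modulus $|k|$. If one of them lies in
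$\Omega$, then $k\in S$. So for $k\notin S$ there is a unique
continuous choice of $\arg Q_k(z)$ on $\Omega$ which vanishes at $z=0$.
With this choice, define
\[
g_z(k)=
\begin{cases}
F(Q_k(z))&\text{if }k\notin S,\\
0&\text{if }k\in S,
\end{cases}
\qquad A(z)=T(g_z)+U^z.
\]

(i) If $|k|\ge8r$, then $\re Q_k(z)\ge|k|^2-4r|k|\ge|k|^2/2$ on
$\Omega$. Hence $|\arg Q_k(z)|<\pi/2$, and Lemma~\ref{Lewald}(i) gives
$|g_z(k)|\le Ce^{-|k|^2}$.

Suppose $|k|\le8r$ and $k\notin S$. Each $z\in\Omega$ is joined to $0$
within $\Omega$ by at most four line segments. Along each segment, the
argument of each linear factor of $Q_k$ changes by less than $\pi$.
Thus $|\arg Q_k(z)|\le8\pi$, while $|Q_k(z)|\le100r^2$. By
Lemma~\ref{Lewald}(iii), $F$ is bounded on this region.

Therefore $|g_z(k)|\le Ce^{-|k|^2}$ for all $k$, with $C$ independent
of $\eta$. It follows that $T(g_z)$ is holomorphic in $z$, and
Lemma~\ref{Lingham} bounds its norm. Finally
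$|U^z(x,y)|\le K'e^{-|x-y|^2+4\pi r|x-y|}$, so the Schur test bounds
$\|U^z\|$.

(ii) For $k\notin S$ the polynomial $Q_k$ is positive on
$(-\eta,\eta)$, so its argument there is $0$ and $g_z(k)=f(k+ze_1)$.
Now use \eqref{Esplit}.

(iii) Let $\mathcal D=\{k\mid-r<k_1<0,\ |k'|<r\}$ and let $k\notin S$.
We claim that $\arg Q_k(r)$ is $-2\pi$ if $k\in\mathcal D$, and is $0$
otherwise. If $k'\ne0$, then $Q_k$ is positive on the real axis. The
path $\gamma$ followed by the segment from $r$ to $0$ runs clockwise
round a square. This square contains one root of $Q_k$ if
$k\in\mathcal D$ and none otherwise, so the claim follows from the
argument principle. If $k'=0$, then $Q_k(z)=(k_1+z)^2$. Along $\gamma$
the argument of $k_1+z$ changes by $-\pi$ if $-r<k_1<0$ and by $0$
otherwise, so the claim holds in this case too.

By Lemma~\ref{Lewald}(iv) we now have
\[
A(r)=T\bigl((1-1_S)f(\cdot+re_1)\bigr)+U^r
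+\lambda T\bigl(1_{\mathcal D\setminus S}\,|\cdot+re_1|^{2a}\bigr).
\]
Since $f\ge0$, formula \eqref{Eform} shows that the first term has norm
at most $\|T(f)^r\|=\|T(f)\|$. Also $\|U^r\|=\|U\|$. Let $P$ be the
cube of side $\ell$ centred at $-re_1/2$. By \eqref{Er} it lies within
distance $r/4$ of its centre. Hence $P\subseteq\mathcal D\setminus S$,
and $|k+re_1|\ge r/4$ on $P$. Using \eqref{Eform},
Lemma~\ref{Lingham} and \eqref{Er}, we conclude that
\[
|\langle A(r)\xi,\xi\rangle|
\ge\bigl(|\lambda|\,b\,(r/4)^{2a}-K_0\bigr)\|\xi\|^2\ge2\|\xi\|^2.
\qedhere
\]
\end{proof}

When $d=1$ the roots of $Q_k$ are real. We can then work in the upper
half plane without discarding any frequencies.

\begin{Lem}\label{Lone}
Let $d=1$ and let $\mathcal R=\{x+iy\mid-1\le x\le r+1,\ 0\le y\le1\}$.
There are constants $M\ge1$ and $y_0\in(0,1)$, and a continuous matrix
function $A$ on $\mathcal R$, holomorphic in the interior, such that
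\begin{enumerate}[\normalfont (i)]
\item $\|A(z)\|\le M$ for all $z\in\mathcal R$.
\item For $0\le z\le1$ we have $A(z)=(H_\Lambda-E)^z+T(g)$ for some $g$
with $|g|\le|\lambda|1_{[-z,0]}$.
\item $\|A(r+iy_0)\xi\|\ge\|\xi\|$ for all $\xi\in\C^Y$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $z\in\mathcal R$ take $\arg(k+z)\in[0,\pi]$. Give $(k+z)^2$ the
argument $2\arg(k+z)$ if $k\ge0$, and $2\arg(k+z)-2\pi$ if $k<0$. Put
$g_z(k)=F((k+z)^2)$, using Lemma~\ref{Lewald}(iii) when $k+z=0$, and
put $A(z)=T(g_z)+U^z$.

As before $|g_z(k)|\le Ce^{-k^2}$, which gives holomorphy and (i). By
Lemma~\ref{Lewald}(iii), the functions $z\mapsto g_z(k)$ are
equicontinuous for $k$ in a bounded set. Lemma~\ref{Lingham} and the
Schur test now show that $A$ has a modulus of continuity depending only
on $\alpha,\sigma,K$.

For real $z\ge0$ we have
$g_z(k)=f(k+z)+\lambda1_{(-z,0)}(k)|k+z|^{2a}$. This gives (ii). The
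last part of the proof of Lemma~\ref{Lfamily}, with $S$ empty, shows
that $\|A(r)\xi\|\ge2\|\xi\|$. So (iii) holds for a sufficiently small
constant $y_0$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{Tdet}]
We may assume that $|E|\le\|H\|+1$ and that $\Lambda$ has side at least
$1$. Then $n=\#(X\cap\Lambda)\le C|\Lambda|$. Let
\[
m=|\Lambda|\,N_\Lambda([E-\varepsilon,E+\varepsilon]).
\]
By unitary equivalence, $\nu((H_\Lambda-E)^z,\varepsilon)=m$ for every
real $z$.

Suppose $d\ge2$, and put $\eta=24r\log2/\log\log(1/\varepsilon)$. If
$\eta>1$, then $h(\varepsilon)$ is bounded below and the inequality
$m\le n$ suffices. Otherwise take $A$ from Lemma~\ref{Lfamily}. Part
(ii) of that lemma and Lemma~\ref{Llandau} show that, once the side of
$\Lambda$ exceeds some $L_0(d,\alpha,\sigma,K,\varepsilon)$,
\[
\nu(A(z),2\varepsilon)\ge m-2|S||\Lambda|\qquad(-\eta<z<\eta).
\]
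Apply Lemma~\ref{Lprop} with $z_0=r$, $l=3r$, $t=2\varepsilon$ and
$m_0=0$. Since $2^{12r/\eta}=\sqrt{\log(1/\varepsilon)}$, we obtain
\[
\frac m{|\Lambda|}\le2|S|+
\frac{C\sqrt{\log(1/\varepsilon)}}{\log(1/(2\varepsilon))}
\le Ch(\varepsilon).
\]

Now suppose $d=1$. Put $\eta=h(\varepsilon)<1$, take $A$ from
Lemma~\ref{Lone}, and let $u(z)=\log|\det A(z)|-n\log M$. We may assume
that $m>2\eta|\Lambda|$. For large $\Lambda$, Lemma~\ref{Llandau} with
$S=[-\eta,0]$ gives $\nu(A(z),2\varepsilon)\ge m-2\eta|\Lambda|$ for
$0\le z\le\eta$. Hence
\[
u(z)\le-(m-2\eta|\Lambda|)\log(1/(2\varepsilon))
\qquad(0\le z\le\eta).
\]
Also $u\le0$ on $\mathcal R$, and $u(r+iy_0)\ge-n\log M$. Harmonic
measure for $\mathcal R$ at $r+iy_0$ has a positive continuous density
on $[0,1]$, so it gives $[0,\eta]$ mass at least $c\eta$ with $c>0$
constant. The two constants theorem yields
\[
c\eta\,(m-2\eta|\Lambda|)\log(1/(2\varepsilon))\le n\log M.
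\]
Therefore
$m/|\Lambda|\le2\eta+C/(\eta\log(1/\varepsilon))\le Ch(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Terg}]
First assume the hypotheses of (ii), so that the $H_\omega$ are
uniformly bounded. Define a finite measure on $\R$ by
\[
\mu(I)=\mathbb E\sum_{x\in X_\omega\cap[0,1)^d}
\langle1_I(H_\omega)\delta_x,\delta_x\rangle.
\]
For each integer $j\ge0$, almost surely
$|\Lambda_L|^{-1}\tr(H_{\Lambda_L}^j)\to\int t^j\,d\mu(t)$. Indeed, the
corresponding statement for a bounded covariant kernel of finite range
follows from the ergodic theorem, because only $O(L^{d-1})$ diagonal
entries of its $j$th power are affected by the boundary. By the Schur
test, $H_\omega$ and all its restrictions are approximated uniformly in
norm by truncating the range.

Thus $N_{\Lambda_L}\to\mu$ weakly, almost surely. Theorem~\ref{Tdet}
gives $\mu((E-\varepsilon,E+\varepsilon))\le Ch(\varepsilon)$, so $\mu$
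has no atoms. Hence $N(E)=\mu((-\infty,E])$ is continuous with the
stated modulus, and the distribution functions converge to it
uniformly. Since $\mu(\{E\})=0$, covariance shows that almost surely
every diagonal entry of the projection $1_{\{E\}}(H_\omega)$ vanishes.
This projection is then zero. We have proved (ii), and also (i) in this
case.

For a general ergodic pair and a positive integer $j$, let
$X_\omega^{(j)}$ consist of those $x\in X_\omega$ such that no other
point of $X_\omega$ lies within distance $1/j$ of $x$, and
$|W_\omega(x,y)|\le j$ for all $y\in X_\omega$. Restricting $W_\omega$
to $X_\omega^{(j)}$ gives an ergodic pair of the kind just treated. Let
$N^{(j)}$ be its integrated density of states.

Since $X_\omega$ is locally finite and $W_\omega$ has finite range, the
sets $X_\omega^{(j)}$ increase to $X_\omega$. By dominated convergence,
the expected number $\rho_j$ of points of
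$X_\omega\setminus X_\omega^{(j)}$ in $[0,1)^d$ tends to $0$. By Cauchy
interlacing, deleting $p$ rows and the corresponding columns of a
Hermitian matrix changes the number of eigenvalues in $(-\infty,E]$ by
at most $p$. The ergodic theorem therefore shows that, almost surely,
\[
\limsup_{L\to\infty}\ \sup_E
\bigl|N_{\Lambda_L}((-\infty,E])-N^{(j)}(E)\bigr|\le\rho_j
\qquad\text{for all }j.
\]
Consequently the continuous functions $N^{(j)}$ converge uniformly, and
their limit $N$ satisfies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfrac}]
Here constants depend only on $d,s,K$. Let $Y=\Z^d\cap\Lambda$, let
$P=[0,1)^d$, and let $q(k)=\sum_{j=1}^d(2-2\cos2\pi k_j)$. Then
$H_\Lambda=T(1_Pq^s)+V$. We may assume $|E|\le\|H\|+1$, so that
$\|V-E\|\le K_1$ for a constant $K_1$. Fix $r>0$ with
\[
2\sinh(2\pi r)-4d\ge(K_1+2)^{1/s}.
\]
For $0<\eta\le1/4$, let $\Omega$ be the open $\eta$-neighbourhood of
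the segment $[0,ir]$, and let
$S=\{k\in P\mid k_1\le\eta\text{ or }k_1\ge1-\eta\}$.

If $k\in P\setminus S$ and $z\in\Omega$, then $0<k_1+\re z<1$. Hence
$\cos2\pi(k_1+z)\notin[1,\infty)$, and so
$q(k+ze_1)\notin(-\infty,0]$. Using the principal power, we obtain a
holomorphic function
\[
A(z)=T\bigl(1_{P\setminus S}\,q(\cdot+ze_1)^s\bigr)+V-E
\]
on $\Omega$, bounded by a constant independent of $\eta$. For real $z$,
periodicity of $q$ gives
$A(z)=(H_\Lambda-E)^z-T(1_Sq(\cdot+ze_1)^s)$. With $m$ as in the proof
of Theorem~\ref{Tdet}, Lemma~\ref{Llandau} shows that for large
$\Lambda$,
\[
\nu(A(z),2\varepsilon)\ge m-2|S||\Lambda|\qquad(-\eta<z<\eta).
\]

To estimate $A(ir)$, let $g$ equal $q(\cdot+ire_1)^s$ on
$P\setminus S$, equal $K_1+2$ on $S$, and vanish outside $P$. Since
$|\cos(x+iy)|\ge\sinh|y|$, we have $|g|\ge K_1+2$ on $P$. So the
convolution operator on $\ell^2(\Z^d)$ with symbol $g$ is bounded below
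by $K_1+2$, and $T(g)$ is its compression to $\C^Y$. The Fourier
coefficients of $g$ are square summable. Hence the block of this
operator from $Y$ to $\Z^d\setminus Y$ has squared Hilbert--Schmidt
norm $o(|\Lambda|)$, and only $o(|\Lambda|)$ of its singular values
exceed $1/2$. Thus $\|T(g)\xi\|\ge(K_1+3/2)\|\xi\|$ on a subspace of
codimension $o(|\Lambda|)$. Now
\[
A(ir)=T(g)-(K_1+2)T(1_S)+V-E.
\]
By Lemma~\ref{Llandau}, the middle term has norm at most $1/2$ on a
subspace of codimension at most $2|S||\Lambda|$. So for large
$\Lambda$, at most $3|S||\Lambda|$ singular values of $A(ir)$ are less
than $1$.

Since $|S|=2\eta$, Lemma~\ref{Lprop} gives
\[
\frac m{|\Lambda|}\le10\eta+
\frac{C\,2^{4r/\eta}}{\log(1/(2\varepsilon))}.
\]
The stated bound follows on taking
$\eta=8r\log2/\log\log(1/\varepsilon)$, and it is trivial if this
number exceeds $1/4$.

The symbol $q^s$ is continuous, so $(-\Delta)^s$ is a norm limit of
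convolution operators of finite range. For a bounded ergodic $V$ we can
therefore argue as in the proof of Theorem~\ref{Terg}. For an unbounded
$V$, replace $V$ by $V1_{\{|V|\le j\}}$. This changes $H_\Lambda$ by a
matrix of rank $\#\{x\in Y\mid|V(x,x)|>j\}$, and letting $j\to\infty$
finishes the proof as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pex}]
Define $g$ on $\Z^d$ by $g(x)=|x|^{-\alpha}$ if $x_1$ is odd and
$g(x)=0$ otherwise, and let $j=\sum_{p\ge0}g^{*p}/p!$ be its
convolution exponential. Since $\alpha>d$, convolution is a bounded
bilinear operation for the norm $\sup_x(1+|x|)^\alpha|g(x)|$. Hence
$j(x)\le C|x|^{-\alpha}$ for $x\ne0$. All terms of the series are
nonnegative. Thus $j(x)\ge|x|^{-\alpha}$ if $x_1$ is odd, while
\[
j(x)\ge\tfrac12\,g(e_1)g(x-e_1)\ge2^{-\alpha-1}|x|^{-\alpha}
\]
if $x_1$ is even and $x\ne0$.

The Fourier series $\hat g$ is real and satisfies
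$\hat g(k+e_1/2)=-\hat g(k)$, and convolution by $j$ has symbol
$e^{\hat g}$. Let $V$ be multiplication by $(-1)^{x_1}$. The Floquet
matrices of the kernel $j(x-y)+V(x,y)$ are
\[
\begin{pmatrix}
e^{\hat g(k)}&1\\
1&e^{-\hat g(k)}
\end{pmatrix},
\]
with eigenvalues $0$ and $2\cosh\hat g(k)$. So the integrated density
of states jumps by $1/2$ at $0$.
\end{proof}

\end{document}
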